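\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gras}{\mathrm{Gras}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\la}{\langle}
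\newcommand{\ra}{\rangle}

\begin{document}

\title[Associative geometries over rings]{Involutions of associative geometries
over rings: modularity and the Lagrangian semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertram and Kinyon proved that orthocomplementation is an involution of the
Grassmannian associative geometry in finite dimension over a skew-field. We find
necessary and sufficient conditions over an arbitrary ring with involution. On the
full Grassmannian, it suffices that orthocomplementation have order two. On the
orthogonally closed submodules of a module of rank at least three, the theorem holds
if and only if they form a \emph{modular} lattice. This characterizes the rings over
which all classical groups and their homotopes have a Lagrangian semigroup
completion. Among Noetherian rings, they are those with flat injective hull.
\end{abstract}

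\maketitle

\section*{Introduction: The classical semigroups over rings}

This paper is concerned with two questions raised by the work of Bertram and Kinyon
\cite{BK1,BK2}:
\begin{enumerate}
\item for which rings, modules and forms is orthocomplementation an involution of
the Grassmannian associative geometry?
\item over which rings do the classical groups and their homotopes extend to
semigroups on a Lagrangian variety?
\end{enumerate}
The groups themselves make sense over any ring with involution, but their completions
were constructed in \cite{BK2} only over skew-fields. We will see that the obstruction
to going further is a single lattice identity, the modular law.

\subsection{The theorem of Bertram and Kinyon}

Let $W$ be a right module over a ring $\B$. On the set $\Gras(W)$ of its submodules,
the \emph{product map} of \cite{BK1} can be written
\begin{equation}\label{Gamma}
\begin{split}
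\Gamma(x,a,y,b,z)=\{\xi+\eta+\zeta \mid{}& \xi\in x,\ \eta\in y,\ \zeta\in z,\\
&\xi+\eta\in a,\ \eta+\zeta\in b\}.
\end{split}
\end{equation}
For fixed $a,b$, the product $(xyz):=\Gamma(x,a,y,b,z)$ is \emph{para-associative}:
\begin{equation}\label{para}
(xy(zuv))=(x(uzy)v)=((xyz)uv).
\end{equation}
A set with such a product is a \emph{semitorsor}; fixing the middle argument makes it
a semigroup. The common complements of $a$ and $b$ form a \emph{torsor} $U_{ab}$, that
is, a group with its unit forgotten (or the empty set). These facts are proved in
\cite{BK1} and recalled in \cite[Theorem 1.1 and Section 5.1]{BK2}.

Suppose that $W$ carries a non-degenerate Hermitian or skew-Hermitian form. Theorem
5.6 of \cite{BK2} states that
\begin{equation}\label{incl}
\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)\subset\Gamma(x,a,y,b,z)^\perp ,
\end{equation}
with equality if $\B$ is a skew-field and $W=\B^n$. A map of order two for which
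\eqref{incl} is always an equality is called an \emph{involution} of the geometry. Its
fixed points then form a semitorsor for each pair of parameters $(a,a^\perp)$, and this
gives the semigroup completions \cite[Corollary 5.10]{BK2}.

\subsection{Closed submodules and modularity}

Our first result (Theorem \ref{full}) removes all assumptions on $\B$ and $W$:
\emph{orthocomplementation is an involution of $\Gras(W)$ if and only if it has order
two.} So the lattice condition which is observed in \cite{BK2} to be necessary is also
sufficient.

That condition already fails over $\Z$. In general, orthocomplementation has order two
precisely on the lattice $\cL(W)$ of \emph{closed} submodules, those equal to
$\cl{x}:=x^{\perp\perp}$. On this lattice the natural product is
$$
\cl\Gamma(x,a,y,b,z):=\cl{\Gamma(x,a,y,b,z)} .
$$
Now neither para-associativity nor compatibility with $\perp$ is automatic. Say that
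$W$ has \emph{rank at least $k$} if it contains vectors $e_1,\dots,e_k$,
$f_1,\dots,f_k$ on which the form takes the values $\beta(f_i,e_j)=\delta_{ij}$. Our main
result (Theorem \ref{main}) says that, \emph{over any ring and for any module of rank
at least $3$, the following are equivalent:}
\begin{itemize}
\item \emph{orthocomplementation is an involution of $(\cL(W),\cl\Gamma)$;}
\item \emph{$\cl\Gamma$ is para-associative;}
\item \emph{the lattice $\cL(W)$ is modular.}
\end{itemize}
No finiteness condition is imposed. If modularity fails, no enlargement of $\Gamma$ has
both of the first two properties. In rank $2$ modularity is too weak, and we give the
condition that replaces it. This covers the modules $\mathbb A\oplus\mathbb A$ used in
\cite[Chapter 3]{BK2} for arbitrary unital involutive algebras $\mathbb A$.

\subsection{Classical groups over rings}

Question (2) is answered by Theorem \ref{stable}: the Lagrangian completions exist for
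all forms on finitely generated modules and all homotopes if and only if every
$\cL(\B^n)$ is modular. This condition is already forced by the completions of the
hyperbolic unitary groups $\UU^\eps_{2n}(\B)$, for either sign $\eps$. It can be made
explicit (Theorem \ref{rings}):

\medskip
\begin{center}
\begin{tabular}{ll}
class of rings & all completions exist \\
\hline
Noetherian rings & iff the injective hull of $\B$ is flat\\
domains & iff $\B$ is an Ore domain\\
von Neumann algebras & iff $\B$ is finite\\
self-injective rings & always\\
commutative reduced rings & always
\end{tabular}
\end{center}
\medskip

\noindent In the first three rows, the single group $\UU^\eps_4(\B)$ decides the
matter. For example, the completions exist over $\Z$, over integral group rings of
finite groups and over Weyl algebras. They do not exist for $\mathrm{Sp}_4$ over
$\Q[s,t]/(s,t)^2$.

\subsection{Contents}

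Chapter 1 introduces two closure operations on submodules. In Chapter 2 we reduce the
duality of $\Gamma$ to the duality between intersections and sums. Chapter 3 contains
the main step, Theorem \ref{mackey}, which turns modularity into a statement about
elements. The involutions and semigroup completions are obtained in Chapter 4. Chapter
5 treats special classes of rings and shows that the bounds on the rank are sharp.

\subsection{Related work}

For dual pairs of vector spaces, Mackey \cite{Ma} proved that the closed subspaces form
a modular lattice exactly when sums of closed subspaces are closed. Theorem
\ref{mackey} extends this to rings, and Lemma \ref{key} adapts his argument. The
difficulty is that, over a ring, adding one vector can destroy closedness. Lemma
\ref{glue} adapts the gluing argument of Ikeda and Nakayama \cite{IN}; their condition
on annihilators of intersections is studied in \cite{CNY}. The relation between
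annihilators, rational closure and flat injective hulls belongs to the theory of QF-3
rings, see Hoshino \cite{Ho}, who builds on work of Morita. We use it in Chapter 5.
A categorical relative of our criterion is Rump's notion of an integral category
\cite{Ru}.

Cimasoni and Turaev \cite{CT} compose Lagrangian relations between finitely generated
modules over commutative domains, taking closures as we do. Weinstein \cite{We} points
out that duality of linear relations over rings depends on the extension of
functionals. For Hilbert spaces, composites of Lagrangian relations need not be
Lagrangian \cite{CC,Lu}, and the failure of modularity is classical. Theorem \ref{main}
accordingly gives a negative answer in the Hilbert setting of the conjecture at the end
of \cite[Chapter 5]{BK2}; we claim no novelty for that special case.

\begin{notation}
$\B$ is a non-zero associative ring with unit. When forms are considered, $\B$ has an
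involution $r\mapsto r^*$, and a \emph{form} is a non-degenerate map
$\beta:W\times W\to\B$, additive in each variable, with
$\beta(vr,ws)=r^*\beta(v,w)s$ and $\beta(v,w)=\eps\beta(w,v)^*$, where $\eps=\pm1$.
A bar always denotes closure. For a submodule $x$ and a vector $v$ we put
$(x:v):=\{r\in\B\mid vr\in x\}$.
\end{notation}

\section{Closed submodules}

\subsection{Pairs}

We will split off direct summands that need not be orthogonal, so it is convenient to
separate the two arguments of a form.

\begin{definition}
A \emph{pair} $(V,W)$ consists of a left module $V$, a right module $W$ and a biadditive
map $\la\cdot,\cdot\ra:V\times W\to\B$, non-degenerate on both sides, with
$\la rf,vs\ra=r\la f,v\ra s$. A \emph{morphism} is a linear map $g:W\to W'$ having a
transpose $g^t:V'\to V$, so that $\la f,gv\ra=\la g^tf,v\ra$.
\end{definition}

We usually name a pair by its second member. Thus $\B^n$ is the pair of rows and
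columns. Annihilators on either side are denoted by $\perp$. The closed submodules
$x=\cl x=x^{\perp\perp}$ form a lattice $\cL(W)$, with meet $x\cap y$ and join
$x\vee y=\cl{x+y}$, and $\cL(V)$ is its dual lattice. Preimages of closed submodules
under morphisms are closed, and so are graphs of morphisms. Closure commutes with finite
direct sums. Every statement about pairs has a mirror version, obtained by regarding
$(W,V)$ as a pair over $\B^{op}$.

A form $\beta$ defines a pair with $V=W$, left action $rv:=vr^*$ and
$\la f,v\ra=\beta(f,v)$. In that case each property considered below is equivalent to
its mirror version. All forms on $\B^n$ with invertible matrix have the same closed
submodules, namely the solution sets of homogeneous linear systems.

A pair has \emph{rank at least $k$} if there are $e_1,\dots,e_k\in W$ and
$f_1,\dots,f_k\in V$ with $\la f_i,e_j\ra=\delta_{ij}$. It is then a direct sum of
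pairs, $W=W_0\oplus\B^k$, with $W_0=\{f_1,\dots,f_k\}^\perp$ and
$V_0=\{e_1,\dots,e_k\}^\perp$.

\subsection{Rational closure}

A right ideal $I$ is \emph{dense} if $(I:r)$ has zero left annihilator for every
$r\in\B$. The dense right ideals form a Gabriel filter \cite[Chapter VI]{St}. This
means that they form a filter, stable under $I\mapsto(I:r)$, and that $J$ is dense
whenever $(J:r)$ is dense for all $r$ in some dense right ideal. The \emph{rational
closure} of a submodule $x\subset W$ is the submodule
$$
\rho x:=\{v\in W\mid (x:v)\text{ is dense}\}.
$$
The filter axioms show that $\rho$ is a closure operator commuting with finite
intersections and finite direct sums, and that, for linear maps $g$,
\begin{equation}\label{rho}
\rho(g^{-1}x)=g^{-1}(\rho x),\quad \rho(g\rho x)=\rho(gx),\quad
\rho(\rho x+\rho y)=\rho(x+y).
\end{equation}
If $vI\subset x$ and $f\in x^\perp$, then $\la f,v\ra I=0$. Hence
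$(\rho x)^\perp=x^\perp$ and $\rho x\subset\cl x$. In particular $\rho$ fixes closed
submodules, including $0$. It therefore also fixes direct summands, which are kernels
of projections. On $V$ we define $\rho$ by means of dense left ideals.

Since $\rho^2=\rho$, in proving $v\in\rho x$ we may replace $v$ by $vd$, where $d$
runs through a dense right ideal, and we may do so finitely often. We call this
\emph{rescaling}. Auxiliary vectors already chosen are multiplied by $d$ as well. In
$V$, rescaling is done on the left.

\begin{definition}
A submodule $x$ is \emph{almost closed} if $\rho x=\cl x$, or equivalently, if $\rho x$
is closed. We consider three conditions on $W$:
\begin{itemize}
\item[(S)] the sum of any two closed submodules is almost closed;
\item[(D)] $\cl{u\cap(p+q)}=u\cap\cl{p+q}$ for all closed $u,p,q$;
\item[(M)] the lattice $\cL(W)$ is modular.
\end{itemize}
\end{definition}

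Condition (S) implies (D), because it gives
$u\cap\cl{p+q}=\rho(u\cap(p+q))$. Condition (D) implies (M), because
$u\cap(p+q)=(u\cap p)+q$ when $q\subset u$. All three conditions pass to direct summands
of pairs, and (M) is equivalent to its mirror version.

\begin{lemma}\label{basic}
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $x$ is almost closed if and only if $(x:v)$ has zero left annihilator for every
$v\in\cl x$.
\item Finite intersections of almost closed submodules, and their preimages under
morphisms, are almost closed.
\item Under \emph{(S)}, finite sums of almost closed submodules are almost closed.
\item If \emph{(S)} holds in $V$, then $(p\cap q)^\perp=\rho(p^\perp+q^\perp)$ for all
almost closed $p,q\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $((x:v):r)=(x:vr)$, and that $vr\in\cl x$ if $v\in\cl x$. Parts (ii)
and (iii) follow from the properties of $\rho$ just listed. For (iv),
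$$
(p\cap q)^\perp=(\rho p\cap\rho q)^\perp=(\cl p\cap\cl q)^\perp
=\cl{p^\perp+q^\perp}=\rho(p^\perp+q^\perp). \qedhere
$$
\end{proof}

\section{Duality for the product map}

\subsection{Reduction to intersections}

We begin with four special values of $\Gamma$:
\begin{align}
\Gamma(u,p,q,u,q)&=u\cap(p+q), & \Gamma(u,u,q,p,q)&=u+(p\cap q),\label{val1}\\
\Gamma(W,p,q,u,q)&=p+q, & \Gamma(0,p,0,u,z)&=u\cap z.\label{val2}
\end{align}
The inclusions from left to right are read off from \eqref{Gamma}. For the reverse
inclusions in the left column, write $\omega=\alpha+\zeta$ with $\alpha\in p$,
$\zeta\in q$, and take $\xi=\omega$, $\eta=-\zeta$. In the right column take $\eta=0$.

\begin{lemma}\label{duality}
Let $(V,W)$ be a pair, let $x,a,y,b,z$ be submodules of $W$, and let $\sigma$ be either
the identity or $\rho$. Assume that $(p\cap q)^\perp=\sigma(p^\perp+q^\perp)$ for all
$p,q$ in the sublattice of $\Gras(W)$ generated by these five submodules. Then
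$$
\Gamma(x,a,y,b,z)^\perp=\sigma\,\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp).
$$
\end{lemma}

\begin{proof}
Write $G=\Gamma(x,a,y,b,z)$ and $G'=\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)$.
For all $\xi,\eta,\zeta\in W$ and $\xi',\eta',\zeta'\in V$,
\begin{equation}\label{identity}
\begin{split}
\la\xi'+\eta'+\zeta',\xi+\eta+\zeta\ra={}&\la\xi',\xi\ra-\la\eta',\eta\ra
+\la\zeta',\zeta\ra\\
&+\la\eta'+\zeta',\xi+\eta\ra+\la\xi'+\eta',\eta+\zeta\ra .
\end{split}
\end{equation}
This proves $G'\subset G^\perp$, which is \eqref{incl}, and hence
$\sigma G'\subset G^\perp$.

Conversely, let $\omega'\in G^\perp$. We rescale only if $\sigma=\rho$. Since $G$
contains $x\cap a$ and $z\cap b$, after rescaling we can write
$$
\omega'=\xi'+\alpha'=\zeta'+\gamma',\qquad
\xi'\in x^\perp,\ \alpha'\in a^\perp,\ \zeta'\in z^\perp,\ \gamma'\in b^\perp .
$$
Put $\eta':=\omega'-\xi'-\zeta'$, so that $\eta'+\zeta'=\alpha'$ and
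$\xi'+\eta'=\gamma'$. Given $\eta\in y\cap(x+a)\cap(z+b)$, choose $\xi\in x$ and
$\zeta\in z$ with $\xi+\eta\in a$ and $\eta+\zeta\in b$. Then $\xi+\eta+\zeta\in G$, and
\eqref{identity} reduces to $\la\eta',\eta\ra=0$. Applying the hypothesis twice,
$$
\eta'\in\big(y\cap(x+a)\cap(z+b)\big)^\perp
=\sigma\big(y^\perp+(x^\perp\cap a^\perp)+(z^\perp\cap b^\perp)\big).
$$
After rescaling, $\eta'=\eta''+\lambda+\mu$ with $\eta''\in y^\perp$,
$\lambda\in x^\perp\cap a^\perp$ and $\mu\in z^\perp\cap b^\perp$. Now
$\omega'=(\xi'+\lambda)+\eta''+(\zeta'+\mu)$, where
$$
(\xi'+\lambda)+\eta''=\gamma'-\mu\in b^\perp,\qquad
\eta''+(\zeta'+\mu)=\alpha'-\lambda\in a^\perp .
$$
Thus $\omega'\in G'$.
\end{proof}

\subsection{The full Grassmannian}

\begin{theorem}\label{full}
Let $W$ be any right $\B$-module with a form.
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item Equality holds in \eqref{incl} for all submodules if and only if
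$(p\cap q)^\perp=p^\perp+q^\perp$ for all submodules $p,q$.
\item $\cL(W)$ is stable under $\Gamma$, with $\perp$ as an involution, if and only if
the sum of any two closed submodules is closed.
\item $\perp$ is an involution of $\Gras(W)$ if and only if $x^{\perp\perp}=x$ for all
submodules $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Sufficiency is Lemma \ref{duality}. For necessity, \eqref{val1} gives
$\Gamma(u,0,q,u,q)=u\cap q$ and
$\Gamma(u^\perp,u^\perp,q^\perp,W,q^\perp)=u^\perp+q^\perp$.

(ii) Necessity follows from \eqref{val2}. If sums are closed, then $\cL(W)$ is a
sublattice of $\Gras(W)$ on which $(p\cap q)^\perp=p^\perp+q^\perp$. So \eqref{incl} is
an equality for closed arguments, and its left side is closed. Every closed $5$-tuple
occurs as the argument of that left side.

(iii) This is the case $\cL(W)=\Gras(W)$ of (ii).
\end{proof}

\begin{corollary}
Consider a form on $\B^n$ with invertible matrix. For $n=1$, $\perp$ is an involution
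of $\Gras(\B^n)$ if and only if every one-sided ideal is an annihilator. For $n\geq2$,
it is one if and only if $\B$ is an injective cogenerator as a right $\B$-module.
\end{corollary}

\begin{proof}
The case $n=1$ restates (iii). If $\B$ is a cogenerator, each $\B^n/x$ embeds in a power
of $\B$, so $x$ is closed. Conversely, suppose that all submodules of $\B^2$ are closed.
Maximal right ideals then have non-zero left annihilator, so every simple module embeds
in $\B$. To prove injectivity (compare \cite{CNY}), let $x$ be the graph of a linear map
$\varphi:I\to\B$ on a right ideal. As $x\cap(0\oplus\B)=0$, we have
$x^\perp+(\B\oplus0)=\B^2$. So some row $(c,1)$ annihilates $x$, that is,
$\varphi(r)=-cr$. Baer's criterion applies.
\end{proof}

\subsection{The closed Grassmannian}

\begin{proposition}\label{suff}
Let $W$ be a module with a form, satisfying \emph{(S)}. Then $\cl\Gamma=\rho\Gamma$ on
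$\cL(W)$, the product $\cl\Gamma$ is para-associative, and $\perp$ is an involution of
$(\cL(W),\cl\Gamma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, the hypothesis of Lemma \ref{duality} holds with $\sigma=\rho$
for closed arguments. Hence
$\rho\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)=\Gamma(x,a,y,b,z)^\perp$, and this
submodule is closed. This proves the first and last claims.

The submodule $\Gamma(x,a,y,b,z)$ is obtained from $x\oplus a\oplus y\oplus b\oplus z$
by taking the preimage under a fixed linear map $W^3\to W^5$ and then the image under
the sum map $W^3\to W$. So, by \eqref{rho}, for arbitrary submodules,
$$
\rho\Gamma(\rho x,\rho a,\rho y,\rho b,\rho z)=\rho\Gamma(x,a,y,b,z).
$$
Applying $\rho$ to \eqref{para} now gives the same law for $\cl\Gamma$.
\end{proof}

\section{Modularity}

In this chapter we reverse the implications
$\mathrm{(S)}\Rightarrow\mathrm{(D)}\Rightarrow\mathrm{(M)}$.

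\begin{theorem}\label{mackey}
Let $(V,W)$ be a pair. Assume that either
\begin{enumerate}[label=\emph{(\alph*)}]
\item the rank is at least $3$ and $\cL(W)$ is modular, or
\item the rank is at least $2$ and \emph{(D)} holds in $V$ and in $W$.
\end{enumerate}
Then \emph{(S)} holds in $V$ and in $W$.
\end{theorem}

\subsection{Regular submodules and strict morphisms}

\begin{definition}
Let $t\subset W$ be closed. A vector $v\in W$ is \emph{regular over $t$} if both the
submodule $t+v\B$ and the left ideal $\la t^\perp,v\ra$ are almost closed. We call $t$
\emph{regular} if every vector is regular over $t$. A morphism is \emph{strict} if its
image and the image of its transpose are almost closed.
\end{definition}

Thus $0$ is regular if and only if every morphism $\B\to W$, $r\mapsto vr$, is strict.
Also, \emph{$v$ is regular over $t$ whenever $\la f,v\ra=1$ for some $f\in t^\perp$}.
Indeed, then $\la t^\perp,v\ra=\B$, and $t+v\B$ is the preimage of $t$ under the
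morphism $w\mapsto w-v\la f,w\ra$.

\begin{lemma}\label{key}
Let $x,y\subset W$ be closed and $s=x+y$. Assume either \emph{(M)} and put $t=y$, or
\emph{(D)} and put $t=0$. If $v\in\cl s$ is regular over $t$, then $(s:v)$ has zero left
annihilator. In particular, if $t$ is regular, then $s$ is almost closed.
\end{lemma}

\begin{proof}
Put $I=(s:v)$ and $u=\cl{t+v\B}=\rho(t+v\B)$. Then $t\subset u\subset\cl s$, and we have
$u=\cl{u\cap s}$. This is immediate from (D); under (M) it follows from
$u=(u\cap x)\vee y$. Moreover,
$$
u\cap s\subset\rho\big((t+v\B)\cap s\big)=\rho(t+vI).
$$
Therefore $v\in\cl{t+vI}$.

Suppose that $cI=0$, and put $J=\la t^\perp,v\ra$. Since $t$ is closed, the right
annihilator of $J$ is $(t:v)$, which lies in $I$. Hence $c\in\cl J=\rho J$. So, for each
$d$ in a dense left ideal, there is $f\in t^\perp$ with $dc=\la f,v\ra$. This $f$
annihilates $t+vI$, and hence annihilates $v$. Thus $dc=0$ for all such $d$, and $c=0$.
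The last claim follows from Lemma \ref{basic} (i).
\end{proof}

\begin{lemma}\label{spare}
Let $F$ be a closed submodule of a direct sum of pairs $W_1\oplus W_2$. Both projections
of $F$ are almost closed in each of the following cases:
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item $\cL(W_1\oplus W_2\oplus\B)$ is modular;
\item $W_1=W_2=\B$ and \emph{(D)} holds in $\B^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\pr_2F$. Let $w\in\cl{\pr_2F}$. In case (i), apply
Lemma \ref{key} to $x=F\oplus\B$, $y=t=W_1$ and $v=(0,w,1)$. In case (ii), apply it to
$x=F$, $y=\B\oplus0$, $t=0$ and $v=(1,w)$. In both cases $v\in\cl{x+y}$, the coordinate
$1$ makes $v$ regular over $t$, and $(x+y:v)=(\pr_2F:w)$. Conclude by Lemma
\ref{basic} (i).
\end{proof}

\begin{lemma}\label{glue}
Let $(T',T)$ be a pair satisfying \emph{(S)} on both sides. If $g_i:W_i\to T$, $i=1,2$,
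are strict, then so is $g:W_1\oplus W_2\to T$, $(w_1,w_2)\mapsto g_1w_1+g_2w_2$.
\end{lemma}

\begin{proof}
Put $J_i=g_iW_i$. The image $J_1+J_2$ of $g$ is almost closed by Lemma
\ref{basic} (iii). The closure of $g^tT'$ is $(\ker g)^\perp$; let $(f_1,f_2)$ belong
to it. Then $f_i\in(\ker g_i)^\perp=\rho(g_i^tT')$, so after rescaling $f_i=g_i^th_i$
with $h_i\in T'$. If $g_1w_1=g_2w_2$, then $(w_1,-w_2)\in\ker g$, whence
$\la h_1,g_1w_1\ra=\la h_2,g_2w_2\ra$. Consequently
$$
h_1-h_2\in(J_1\cap J_2)^\perp=\rho(J_1^\perp+J_2^\perp),
$$
by Lemma \ref{basic} (iv). After rescaling, $h_1-h_2=k_1-k_2$ with $k_i\in J_i^\perp$.
The element $h=h_1-k_1=h_2-k_2$ satisfies $g^th=(f_1,f_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{mackey}}

Write $W=W_0\oplus\B^k$, with $k=3$ in case (a) and $k=2$ in case (b). In both cases
$\cL(W)$ is modular. The hypotheses are invariant under passage to the mirror version,
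so each step below also proves its own mirror version.

\smallskip\noindent
\emph{Step 1. Condition \emph{(S)} holds in $\B$. All morphisms $\B\to\B$, and all
morphisms $W_0\to\B^j$ with $1\leq j<k$, are strict.}

By Lemma \ref{spare}, projections of closed submodules of $\B^2$ are almost closed. If
$x,y$ are closed right ideals, then $x+y$ is a projection of the closed submodule
$\{(r,s)\mid r\in x,\ s-r\in y\}$. The image of a morphism is a projection of its graph.
This gives the claim for $\B\to\B$. For $g:W_0\to\B^j$, apply Lemma \ref{spare} (i) to
the graph of $g$, and its mirror version to the graph of $g^t$. This is allowed because
$W_0\oplus\B^{j+1}$ is a direct summand of $W$.

\smallskip\noindent
\emph{Step 2. All morphisms from $W$ or $\B^m$ to $\B$, and from $\B$ to $W$ or $\B^m$,
are strict, for every $m$.}

For morphisms to $\B$, use Step 1 and Lemma \ref{glue} repeatedly. Morphisms from $\B$
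are the transposes of those covered by the mirror version.

In particular, $0$ is regular in $W$ and in each $\B^m$. In case (b), Lemma \ref{key}
now proves the theorem. From here on we are in case (a). By Lemma \ref{key}, it is
enough to show that every closed submodule of $W$ is regular.

\smallskip\noindent
\emph{Step 3. Condition \emph{(S)} holds in $\B^2$.}

Write $\B^3=t\oplus\B^j$, where $t$ is the sum of some coordinate axes. If $v'$ is the
component of $v\in\B^3$ in $\B^j$, then $t+v\B=t\oplus v'\B$ and
$\la t^\perp,v\ra=\la\B^j,v'\ra$. So $t$ is regular by Step 2. For closed
$F\subset\B^3$, Lemma \ref{key} shows that $F+t$ is almost closed. Hence so is
$(F+t)\cap\B^j$, the projection of $F$ to $\B^j$.

Now let $y\subset\B^2$ be closed and $v\in\B^2$. Then $y+v\B$ and $\la y^\perp,v\ra$ are
coordinate projections of
$$
\{(w,r)\mid w-vr\in y\}\quad\text{and}\quad\{(f,\la f,v\ra)\mid f\in y^\perp\},
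$$
which are closed in the right and the left module $\B^3$, respectively. So $y$ is
regular, and Lemma \ref{key} gives (S) in $\B^2$.

\smallskip\noindent
\emph{Step 4. All morphisms $W\to\B^2$ and $\B^2\to W$ are strict.}

The restrictions of a morphism $W\to\B^2$ to $W_0$ and to the three copies of $\B$ are
strict by Steps 1 and 2. By Step 3, Lemma \ref{glue} applies with $T=\B^2$. The second
claim follows from the mirror version of the first.

\smallskip\noindent
\emph{Step 5. If $x\subset W$ is closed and $w\in W$, then $x+w\B$ is almost closed.}

Put $t=\cl{w\B}=\rho(w\B)$ and let $v\in W$. By Step 4, both $w\B+v\B$ and
$$
R:=\{(\la f,w\ra,\la f,v\ra)\mid f\in V\}
$$
are almost closed. Since $\rho(t+v\B)=\rho(w\B+v\B)$ and
$\la t^\perp,v\ra=\{c\mid(0,c)\in R\}$, the submodule $t$ is regular. By Lemma
\ref{key}, $\rho(x+w\B)=\rho(x+t)$ is closed.

\smallskip\noindent
\emph{Step 6. If $x\subset W$ is closed and $f\in V$, then $\la f,x\ra$ is almost
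closed.}

Put $t=\{f\}^\perp$. By Step 2, $t^\perp=\rho(\B f)$. For $v\in W$, the submodule
$t+v\B$ is the preimage of $\la f,v\ra\B$ under $\la f,\cdot\ra$, and
$\rho\la t^\perp,v\ra=\rho(\B\la f,v\ra)$. So $t$ is regular by Step 1, and $x+t$ is
almost closed by Lemma \ref{key}.

Let $c\in\cl{\la f,x\ra}$. Since $\la f,W\ra$ is almost closed, after rescaling we have
$c=\la f,v\ra$ for some $v$. We claim that $v\in\cl{x+t}$. Indeed, let
$h\in(x+t)^\perp\subset\rho(\B f)$. For $d$ in a dense left ideal, $dh=d'f$ with
$d'\in\B$. Then $d'\la f,x\ra=0$, so $d\la h,v\ra=d'c=0$. Hence $\la h,v\ra=0$, proving
the claim. Thus $v\in\rho(x+t)$, and $c\in\rho\la f,x\ra$.

\smallskip
Step 5 and the mirror version of Step 6 say that every closed submodule of $W$ is
regular. This completes the proof. \qed

\section{Involutions and semigroup completions}

\subsection{The main theorem}

\begin{theorem}\label{main}
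Let $\B$ be a ring with involution and $W$ a right $\B$-module with a non-degenerate
Hermitian or skew-Hermitian form. Consider the following statements.
\begin{enumerate}
\item Orthocomplementation is an involution of $(\cL(W),\cl\Gamma)$: for closed
arguments,
$\cl\Gamma(x,a,y,b,z)^\perp=\cl\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)$.
\item $\cl\Gamma$ is para-associative for all closed $a,b$.
\item $\cl{u\cap(p+q)}=u\cap\cl{p+q}$ for all closed $u,p,q$.
\item The sum of any two closed submodules is almost closed.
\item $\cL(W)$ is modular.
\item There is a map $\widetilde\Gamma:\cL(W)^5\to\cL(W)$ whose values contain those of
$\Gamma$, and which has the properties stated for $\cl\Gamma$ in \emph{(1)} and
\emph{(2)}.
\end{enumerate}
In any rank, \emph{(4)} implies all the others. If the rank is at least $2$, then
\emph{(1)--(4)} are equivalent. If the rank is at least $3$, then all six statements
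are equivalent, and necessarily $\widetilde\Gamma=\cl\Gamma$.
\end{theorem}

\begin{proof}
By Proposition \ref{suff}, (4) implies (1), (2) and (6). We have already seen that
$(4)\Rightarrow(3)\Rightarrow(5)$.

$(1)\Rightarrow(3)$. Apply (1) to $(u,p,q,u,q)$. By \eqref{val1},
$$
\big(u\cap(p+q)\big)^\perp=\cl{u^\perp+(p^\perp\cap q^\perp)} .
$$
Taking orthogonal complements gives (3).

$(2)\Rightarrow(3)$. Use the parameters $(a,b)=(p,u)$ for $\cl\Gamma$. By \eqref{val1}
and \eqref{val2},
$$
u\cap\cl{p+q}=(00(Wqq))=((00W)qq)=(uqq)=\cl{u\cap(p+q)} .
$$

$(6)\Rightarrow(5)$. Since $\perp$ is an involution for $\widetilde\Gamma$,
\begin{equation}\label{sandwich}
\cl\Gamma(x,a,y,b,z)\subset\widetilde\Gamma(x,a,y,b,z)\subset
\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)^\perp .
\end{equation}
For $y=0$ and $b=W$, formula \eqref{Gamma} shows that the outer terms are
$$
(x\cap a)\vee z\quad\text{and}\quad\big(z^\perp\cap(x^\perp+a^\perp)\big)^\perp .
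$$
They agree if $x\subset a$, and also if $z=0$. So the product defined by
$\widetilde\Gamma$ with parameters $(a,W)$ satisfies $(x0z)=x\vee z$ for $x\subset a$,
and $(t00)=t\cap a$ for all $t$. For $x\subset a$, the identity $((x0z)00)=(x0(z00))$
becomes $(x\vee z)\cap a=x\vee(z\cap a)$. This is the modular law.

By Theorem \ref{mackey}, $(3)\Rightarrow(4)$ in rank at least $2$, and
$(5)\Rightarrow(4)$ in rank at least $3$. Finally, under (1) the outer terms of
\eqref{sandwich} always agree, so $\widetilde\Gamma=\cl\Gamma$.
\end{proof}

\subsection{Lagrangian semitorsors}

Let $\cY:=\{x\mid x=x^\perp\}$ be the Lagrangian variety of $W$. For closed $a$, put
$$
(xyz)_a:=\cl\Gamma(x,a,y,a^\perp,z),\qquad \cG(a):=\cY\cap U_{a,a^\perp}.
$$
For forms on $\B^n$ with invertible matrix, the sets $\cG(a)$ are the torsors which
realize the classical groups and their homotopes in \cite[Chapters 3 and 4]{BK2}.

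\begin{corollary}\label{completion}
Assume that $W$ satisfies \emph{(S)}; for instance, assume that it has rank at least $3$
and $\cL(W)$ is modular. Then, for every closed $a$, the set $\cY$ is a semitorsor under
$(xyz)_a$. It contains $\cG(a)$ as a subtorsor, on which the product is that of
$U_{a,a^\perp}$.
\end{corollary}

\begin{proof}
Statement (1) of Theorem \ref{main} gives $(xyz)_a^\perp=(x^\perp y^\perp z^\perp)_a$.
So $\cY$ is stable, and it is a semitorsor by statement (2). If $x,y,z\in\cG(a)$, then
$\Gamma(x,a,y,a^\perp,z)$ lies in $U_{a,a^\perp}$. Being a direct summand, it is fixed
by $\rho$, and so it equals $(xyz)_a$ by Proposition \ref{suff}.
\end{proof}

Fixing $y\in\cG(a)$ gives a semigroup structure on $\cY$ extending the group
$(\cG(a),y)$. We call it the \emph{Lagrangian completion}. The underlying set does not
depend on $a$. The notion is algebraic, and no topological density is asserted.

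\subsection{The converse}

Let $h(v,w)=\sum_i v_i^*w_i$ be the standard form on $\B^m$, and denote its orthogonal
complements by $x^\circ$. The hyperbolic module $H^\eps_m$ is $\B^m\oplus\B^m$ with the
form
$$
\beta((v,f),(v',f'))=h(f,v')+\eps h(v,f').
$$
We write $\UU^\eps_{2m}(\B)$ for its isometry group. In $H^\eps_m$ we have
$(p\oplus q)^\perp=q^\circ\oplus p^\circ$. So $\hat x:=x\oplus x^\circ$ is Lagrangian
for every closed $x\subset\B^m$.

Now take $m=2n$, and write $\B^m=M\oplus M$ with $M=\B^n$. Put
$$
a_0=M\oplus0,\qquad b_0=0\oplus M,\qquad A_n=a_0\oplus a_0\subset H^\eps_{2n}.
$$
Then $A_n^\perp=b_0\oplus b_0$, and both $A_n$ and $A_n^\perp$ are copies of
$H^\eps_n$. The set $\cG(A_n)$ consists of the graphs of the bijective anti-isometries
$A_n\to A_n^\perp$. It is the torsor of the group $\UU^\eps_{2n}(\B)$.

\begin{lemma}\label{converse}
If the Lagrangian variety of $H^\eps_{2n}$ is stable under $(xyz)_{A_n}$, then
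\emph{(D)} holds in $\B^n$.
\end{lemma}

\begin{proof}
Let $u,p,q\subset M$ be closed, and consider the closed submodules
$$
x=0\oplus p,\quad y=\{(v,v)\mid v\in M\},\quad z=\{(v,w)\mid w\in u,\ w-v\in q\}
$$
of $M\oplus M$. Then $\Gamma(\hat x,A_n,\hat y,A_n^\perp,\hat z)=G\oplus G'$, where
$$
G=\Gamma(x,a_0,y,b_0,z),\qquad G'=\Gamma(x^\circ,a_0,y^\circ,b_0,z^\circ).
$$
Since $y$ is the diagonal and $y^\circ$ the antidiagonal, \eqref{Gamma} gives
\begin{align*}
G&=\{(w_1,w_2)\mid\exists v:\ (w_1,v)\in x,\ (v,w_2)\in z\}=0\oplus(u\cap(p+q)),\\
G'&=\{(f_1,f_2)\mid\exists g:\ (f_1,g)\in x^\circ,\ (-g,f_2)\in z^\circ\}.
\end{align*}
In the last line $g\in p^\circ$. As $z$ contains $q\oplus0$ and the diagonal of $u$, we
also have $g\in q^\circ$ and $f_2-g\in u^\circ$. Hence $G'$ is orthogonal to
$0\oplus(u\cap\cl{p+q})$.

By hypothesis $(G\oplus G')^\perp=(G\oplus G')^{\perp\perp}$. Comparing first summands,
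$(G')^\circ=\cl G$. Thus $u\cap\cl{p+q}\subset\cl{u\cap(p+q)}$, and the other inclusion
is clear.
\end{proof}

\begin{theorem}\label{stable}
For a ring $\B$ with involution and a fixed sign $\eps$, the following are equivalent:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\cL(\B^n)$ is modular for every $n$;
\item all statements of Theorem \ref{main} hold for every finitely generated module
with a non-degenerate Hermitian or skew-Hermitian form;
\item for every such module and every closed $a$, the Lagrangian variety is a semitorsor
under $(xyz)_a$;
\item for every $n$, the Lagrangian variety of $H^\eps_{2n}$ is stable under the product
$(xyz)_{A_n}$ attached to $\UU^\eps_{2n}(\B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $w_1,\dots,w_m$ generate a module $W$ with a form $\beta$. The maps
$$
\pi:\B^m\to W,\ (r_i)\mapsto\sum w_ir_i,\qquad g:W\to\B^m,\ v\mapsto(\beta(w_i,v))
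$$
are morphisms; $\pi$ is surjective and $g$ is injective. For closed $x,y\subset W$, the
submodule $g(x+y)$ is the last projection of the closed submodule
$$
\{(v,v',g\pi(v+v'))\mid\pi v\in x,\ \pi v'\in y\}\subset\B^{3m}.
$$
It is almost closed by Lemma \ref{spare} (i), and hence so is its preimage $x+y$. This
proves (S), and therefore (b). Next, (b) implies (c) by Corollary \ref{completion}, and
(d) is a special case of (c). Finally, (d) implies (a) by Lemma \ref{converse}.
\end{proof}

\section{Classes of rings, and the bounds on the rank}

\subsection{Stably modular rings}

We call $\B$ \emph{stably modular} if it satisfies the conditions of Theorem
\ref{stable}. Let $E$ be the injective hull of the right module $\B$. Recall from
\cite[Chapter VI]{St} that $\Hom(T,E)=0$ if and only if every element of the right
module $T$ has a dense annihilator.

\begin{theorem}\label{rings}
Let $\B$ be a ring with involution.
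\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item If $\B$ is Noetherian, it is stably modular if and only if $E$ is flat.
\item If $\B$ is a domain, it is stably modular if and only if it is an Ore domain.
\item If $\B$ is a von Neumann algebra, it is stably modular if and only if it is
finite.
\item Self-injective rings and commutative reduced rings are stably modular.
\end{enumerate}
In cases \emph{(i)--(iii)}, stable modularity already follows from condition \emph{(D)}
in $\B^2$, and hence from condition \emph{(d)} of Theorem \ref{stable} for $n=2$ alone.
\end{theorem}

\begin{proof}
Stable modularity implies (D) in $\B^2$. In (i)--(iii) we show that (D) in $\B^2$
implies the stated property of $\B$, and that this property implies stable modularity.
By Step 2 in the proof of Theorem \ref{mackey}, (D) in $\B^2$ implies that every cyclic
submodule of every $\B^m$ is almost closed.

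(i) We use a homological computation from the theory of QF-3 rings (compare
\cite{Ho}). For an $m\times k$ matrix $C$, let $X=\B^k/\B^mC$, a left module. Evaluation
on the rows of $C$ identifies $\Hom(\B^mC,\B)$ with $\cl{C\B^k}$. The maps that extend
to $\B^k$ correspond to $C\B^k$. So $\Ext^1(X,\B)\cong\cl{C\B^k}/C\B^k$. Since $\B$ is
Noetherian, $X$ is finitely generated and $E$ is injective,
\cite[Proposition VI.5.3]{CE} gives
$$
\Tor_1(E,X)\cong\Hom(\Ext^1(X,\B),E).
$$
Thus $C\B^k$ is almost closed if and only if $\Tor_1(E,X)=0$. If (D) holds in $\B^2$, the
case $k=1$ gives $\Tor_1(E,\B/J)=0$ for all left ideals $J$, so $E$ is flat. If $E$ is
flat, every submodule of every $\B^m$ is almost closed, so (S) holds.

(ii) Assume (D) in $\B^2$, and let $r,s\neq0$. Then $\rho(s\B)=\cl{s\B}=\B$, so
$(s\B:r)\neq0$ and $s\B\cap r\B\neq0$. This is the right Ore condition; the involution
gives the left one. Conversely, let $\B$ be an Ore domain with skew-field of fractions
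$Q$. All non-zero right ideals are dense, and $\rho x=xQ\cap\B^m$ for $x\subset\B^m$.
This submodule is defined by linear equations over $Q$. Clearing denominators on the
left shows that it is closed.

(iii) The solution set of a system of equations in $\B^n$ is $P\B^n$, where
$P\in M_n(\B)$ is the projection onto the common kernel of the rows. Conversely, each
$P\B^n$ is closed. So $\cL(\B^n)$ is the projection lattice of $M_n(\B)$. The projection
lattice of a von Neumann algebra is modular exactly when the algebra is finite (see
\cite{Ka}), and $M_n(\B)$ is finite exactly when $\B$ is.

(iv) Let $\B$ be self-injective, $p,q\subset\B^m$ and $f\in(p\cap q)^\perp$. The
functional on $p+q$ equal to $0$ on $p$ and to $f$ on $q$ extends to $\B^m$. Hence
$f\in p^\perp+q^\perp$. Applying this to annihilators shows that sums of closed
submodules are closed.

If $\B$ is commutative and reduced, then $E$ is its maximal ring of quotients, and $\B$
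is rationally dense in $E$ \cite[Chapter XII]{St}. Given $x\subset\B^m$ and
$v\notin\rho x$, there is a linear map $\varphi:\B^m\to E$ with $\varphi(x)=0$ and
$\varphi(v)\neq0$. By density there is $d\in\B$ such that $d\varphi$ takes its values in
$\B$ and $d\varphi(v)\neq0$. So $v\notin\cl x$, and every submodule is almost closed.
\end{proof}

\subsection{Sharpness}

\begin{proposition}
Neither bound on the rank in Theorem \ref{main} can be lowered:
\begin{enumerate}[label=\roman*\emph{)},leftmargin=*]
\item for the standard form on some $\B^2$, statement \emph{(5)} holds and
\emph{(1)--(4)} fail;
\item for the standard form on some $\B^1$, statement \emph{(3)} holds and \emph{(1)}
fails.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\B=\Q\la s,t\ra$ be the free algebra, with the involution reversing words. It
is a domain but not an Ore domain, so (1)--(4) fail in $\B^2$ by Theorems \ref{rings}
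and \ref{main}. Let $x\neq0,\B^2$ be closed, and let $0\neq f\in x^\perp$. Relations
in a free algebra can be trivialized \cite[Chapter 2]{Co}; as $f$ annihilates a
non-zero vector, this gives $g\in\mathrm{GL}_2(\B)$ with $fg=(c,0)$. So $\ker f$ is a
direct summand isomorphic to the pair $\B$. The only closed right ideals of $\B$ are $0$
and $\B$, whence $x=\ker f$. It follows that the proper non-zero closed submodules are
pairwise incomparable, and $\cL(\B^2)$ is modular.

(ii) Let $K=\Q(\theta)$ with $\theta^7=2$, let $H\subset K$ be a $\Q$-hyperplane, and put
$N=H^3\subset K^3$. Consider the commutative local $\Q$-algebra
$$
\B=\Q\oplus N\oplus K,
$$
with trivial involution. The product of $v,w\in N$ is $\sum v_iw_i\in K$, and the
summand $K$ annihilates $N\oplus K$.

For $j\leq6$, every $K$-line of $K^j$ meets $H^j$ non-trivially, since it has dimension
$7$ over $\Q$. In particular, a $K$-subspace $S\subset K^3$ is spanned by $S\cap N$.
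Write $[S]$ for the ideal $(S\cap N)\oplus K$, and $S^\circ$ for the orthogonal
complement in $K^3$. If the $N$-components of a proper non-zero ideal span $S$ over
$K$, then its annihilator is $[S^\circ]$ and its closure is $[S]$. So the closed ideals
are $0$, $\B$ and the $[S]$.

Condition (3) is trivial if one of its arguments is $0$ or $\B$. For subspaces $S,P,R$,
the case $j=6$ shows that each line of $S\cap(P+R)$ contains a non-zero vector of
$(P\cap N)+(R\cap N)$. Thus both sides of (3), for $[S],[P],[R]$, equal
$[S\cap(P+R)]$.

Now take the basis $v_1=(1,\theta,\theta^2)$, $v_2=(\theta^3,\theta^5,\theta^4)$,
$v_3=(0,0,\theta^6)$ of $K^3$, and put
$$
x=[Kv_1],\quad y=[Kv_2],\quad z=[Kv_3],\quad a=[K(v_1+v_2)],\quad b=[K(v_2+v_3)].
$$
In \eqref{Gamma}, the $N$-components of $\xi,\eta,\zeta$ must be
$\lambda v_1,\lambda v_2,\lambda v_3$ for a single $\lambda\in K$. The coordinates of the
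$v_i$ span $K$ over $\Q$, so $\lambda K\subset H$ and $\lambda=0$. Hence
$\Gamma(x,a,y,b,z)^\perp=[K^3]$. On the other hand, \eqref{incl} for the $K$-vector
space $K^3$ shows that $\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)$ lies in the
smaller closed ideal $[(K(v_1+v_2+v_3))^\circ]$. So (1) fails.
\end{proof}

\begin{remark}
Two questions are not settled here. For a ring outside the classes of Theorem
\ref{rings}, we do not know whether modularity of $\cL(\B^3)$ implies stable modularity.
Also, Theorem \ref{stable} concerns all ranks at once; it does not decide, over a ring
that is not stably modular, which individual parameters $a$ still give a Lagrangian
semitorsor.
\end{remark}

\end{document}
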